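\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\medskip}

\title[Pure pairs up to a power of the logarithm]{Tournaments and the Strong Erd\H{o}s-Hajnal Property up to a Power of the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tournament $S$ has the strong Erd\H{o}s-Hajnal property if every $n$-vertex tournament not containing $S$ has two disjoint vertex sets of linear size with all edges directed from the first to the second. Chudnovsky, Scott, Seymour and Spirkl conjectured that this holds whenever $S$ has an ordering whose backedges form a forest; the best known general bound on the size of the two sets is $n^{1-o(1)}$. We consider the tournaments $S$ that can be built by repeatedly adding a vertex of indegree or outdegree at most one, all of which have such an ordering. We prove that for each of them there are two such sets of size $n/(\log n)^{C}$, where $C$ depends only on $S$. We also prove that this form of bound is best possible: no single exponent $C$ works for all of them, even when the backedges form disjoint two-edge paths. In particular the conjecture is false, and it fails by more than any fixed power of $\log n$.
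\end{abstract}

\maketitle

\section{Introduction}

All tournaments in this paper are finite, and $\log$ denotes the logarithm to base two. A tournament $T$ is {\em $S$-free} if it has no subtournament isomorphic to $S$. A {\em pure pair} of {\em order} $m$ in $T$ is a pair $(A,B)$ of disjoint vertex sets, each of size at least $m$, such that all edges between them are directed from $A$ to $B$. A tournament $S$ has the {\em strong Erd\H{o}s-Hajnal property} if for some $c>0$, every $S$-free tournament on $n\ge2$ vertices has a pure pair of order $cn$. This implies that $S$-free tournaments have transitive subtournaments of polynomial size, which is the tournament form \cite{APS} of the property studied by Erd\H{o}s and Hajnal \cite{EH}.

Berger, Choromanski, Chudnovsky and Zerbib \cite{BCCZ} proved that the regular five-vertex tournament $C_5$ has the strong property, and they raised the following problem.

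\begin{question}\label{question}
Which tournaments have the strong Erd\H{o}s-Hajnal property?
\end{question}

Given a linear order on $V(T)$, the {\em backedge graph} of $T$ is the ordered graph in which $u<v$ are adjacent when the edge of $T$ between them is directed from $v$ to $u$. Chudnovsky, Scott, Seymour and Spirkl \cite{PP10} showed that a tournament with the strong property has a backedge graph that is a forest. They established the property for all $C_5$-free tournaments that have an ordering with at most three backedges, and for all but three of the tournaments with at most six vertices. They proposed the following answer to Question~\ref{question}.

\begin{conjecture}\label{forest}
A tournament has the strong Erd\H{o}s-Hajnal property if and only if one of its backedge graphs is a forest.
\end{conjecture}

A theorem of Scott, Seymour and Spirkl on ordered graphs \cite{PP6} implies that if some backedge graph of $S$ is a forest, then $S$-free tournaments have pure pairs of order $n^{1-o(1)}$. For one ordered forest, the monotone path, Pach and Tomon \cite{PT} obtained $\Omega(n/\log n)$, which matches a construction of Fox \cite{Fox}.

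Call a tournament {\em peelable} if it can be reduced to the empty tournament by repeatedly deleting a vertex whose indegree or outdegree in the current tournament is at most one. Peelable tournaments have backedge graphs that are forests. For example, $S$ is peelable whenever it has a backedge graph in which each vertex has at most one later neighbor. Nguyen, Scott and Seymour \cite{NSS} proved that peelable tournaments have the ordinary Erd\H{o}s-Hajnal property. We show that they have the strong property up to a power of the logarithm.

\begin{theorem}\label{upper}
For every peelable tournament $S$ there exist $c,C>0$ such that every $S$-free tournament on $n\ge2$ vertices has a pure pair of order $cn/(\log n)^C$.
\end{theorem}

In view of \cite{Fox,PT}, one might expect that $C=1$ always suffices. Our second result is that no fixed exponent does.

\begin{theorem}\label{lower}
For every integer $t\ge1$ there is a peelable tournament $S$, with a backedge graph whose components are three-vertex paths, such that for all sufficiently large $n$ some $S$-free tournament on $n$ vertices has no pure pair of order $n/(\log n)^t$.
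\end{theorem}

Thus Conjecture~\ref{forest} is false. Together, the two theorems show that as $S$ ranges over the peelable tournaments, the order of the largest guaranteed pure pair has infinitely many different rates of growth, all within a polylogarithmic factor of $n$. At the end of the paper we deduce that $n/\log n$ is not the right bound for ordered forests either, and that almost every ordering of a long path gives a counterexample to Conjecture~\ref{forest}.

We do not answer Question~\ref{question} in full. We also do not know whether Theorem~\ref{upper} holds for every tournament with a backedge graph that is a forest. We believe that it does, and that this is the correct form of Conjecture~\ref{forest}.

\section{Sparsity tools}

Two disjoint vertex sets of a graph are {\em anticomplete} if no edge joins them. For sets in an ordered graph or tournament, $A<B$ means that every vertex of $A$ precedes every vertex of $B$. A {\em copy} of one ordered graph in another is an induced subgraph isomorphic to it by an order-preserving map.

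\begin{lemma}\label{split}
Let $A,B$ be disjoint subsets of a finite ordered set, each of size at least $m>0$. Then there are $A'\subseteq A$ and $B'\subseteq B$, each of size at least $m/2$, with $A'<B'$ or $B'<A'$.
\end{lemma}
\begin{proof}
Take the shortest initial segment that contains at least $m/2$ elements of one of the two sets. More than $m/2$ elements of the other set lie outside it.
\end{proof}

We use the following theorem from \cite{NSS}; it is quoted in this form in the introduction of \cite{PP10}.

\begin{theorem}\label{nss}
For every peelable tournament $S$ there exists $\tau>0$ such that every $S$-free tournament $T$ has a transitive subtournament with at least $|V(T)|^\tau$ vertices.
\end{theorem}

The next lemma is due to Buci\'c, Fox and Pham \cite{BFP}. We include a short proof of the form we need, which uses the counting method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{rodl}
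For every $\tau\in(0,1]$ there is an integer $d\ge1$ with the following property. Let $G$ be a graph on $n\ge 1$ vertices in which every set of $s$ vertices contains a clique or stable set of size at least $s^\tau$, for all $s$. Then for every $\varepsilon\in(0,\frac12]$ there is a set $W\subseteq V(G)$ with $|W|\ge\varepsilon^dn$ such that $G[W]$ or its complement has maximum degree at most $\varepsilon|W|$.
\end{lemma}
\begin{proof}
Put $\delta=\varepsilon^d$, $\ell=\lceil 2d/\varepsilon^2\rceil$ and $s=\lceil(2\ell)^{1/\tau}\rceil$. We have $4s^2\le16(6d)^{2/\tau}\varepsilon^{-4/\tau}$, so we may choose $d$, depending only on $\tau$, such that $\delta<1/(4s^2)$ for all $\varepsilon\le\frac12$. Suppose that no set $W$ is as required. Then $\delta n>1$, since otherwise a single vertex would do, and so $n>s$.

Fix an order on $V(G)$, and let $I$ be a stable set of size $2\ell$. Start with $U=V(G)$. While $|U|\ge\delta n$, take the first vertex $v$ of maximum degree in $G[U]$. If $v\notin I$, remove $v$ from $U$. If $v\in I$, record $v$, and remove $v$ and its neighbors from $U$. Each recorded vertex multiplies $|U|$ by at most $1-\varepsilon$, so at most $1+\varepsilon^{-1}\ln(1/\delta)\le\ell$ vertices are recorded. The recorded vertices determine the final set $U$, which has size less than $\delta n$ and contains the rest of $I$. The same argument applies in the complement. Hence the number of cliques and stable sets of size $2\ell$ is at most
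\[
2\sum_{f=0}^{\ell}n^f(\delta n)^{2\ell-f}\le2(\ell+1)\delta^\ell n^{2\ell}\le(4\delta)^\ell n^{2\ell}.
\]
On the other hand, every set of $s$ vertices contains one, so their number is at least $\binom{n}{2\ell}/\binom{s}{2\ell}\ge(n/s)^{2\ell}$. This gives $\delta\ge1/(4s^2)$, a contradiction.
\end{proof}

\section{A lemma on peelable ordered graphs}

An ordered graph is {\em peelable} if it is empty, or if its first or last vertex has degree at most one and deleting that vertex leaves a peelable ordered graph. Every peelable tournament has a peelable backedge graph: place a vertex of indegree at most one first, or a vertex of outdegree at most one last, and order the other vertices inductively.

A {\em blockade} of {\em length} $N$ in an ordered graph is a sequence of vertex sets $B_1<\dots<B_N$, called {\em blocks}. Its {\em width} is the smallest size of a block. A subgraph is {\em rainbow} if its vertices lie in distinct blocks.

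As in \cite{PP6}, we add a leaf by first shrinking the blocks, so that the leaf can be attached to whichever block later turns out to contain its neighbor. The new point is that when the leaf is the first or last vertex, one random labelling does this for many blocks at once, at a cost polynomial in the number of blocks.

\begin{lemma}\label{leaf}
Let $F$ be a peelable ordered graph with $k$ vertices, let $G$ be a nonempty ordered graph, and let $m\ge1$ and $L\ge100(1+\log|V(G)|)$ be integers. Assume that $G$ has maximum degree at most $m$, and has no two anticomplete sets of size $m$. Then every blockade in $G$ of length $L^k$ and width at least $L^{k(k+3)/2}m$ contains a rainbow copy of $F$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Let $k\ge1$, let $(B_1,\dots,B_N)$ be the blockade, and put
\[
w=L^{k(k+3)/2}m,\qquad w'=w/L^{k+1}=L^{(k-1)(k+2)/2}m,\qquad N'=L^{k-1}.
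\]
By reversing the orders of $F$ and $G$ if necessary, we may assume that the first vertex $v$ of $F$ has degree at most one and that $F-v$ is peelable. By induction, every blockade of length $N'$ and width at least $w'$ contains a rainbow copy of $F-v$.

If $v$ has degree zero, choose $x\in B_1$ and delete its neighbors from $B_2,\dots,B_{N'+1}$. The remaining sets have size at least $w-m\ge w'$, and $x$ extends a rainbow copy of $F-v$ in them. So assume that $v$ has a neighbor $u$. Put $M=80N'$ and $c=50w/L$.

\step{(1) There are an integer $\Delta\ge1$ and sets $C_1<\dots<C_M$ of size $c$, contained in distinct blocks other than $B_1$, such that every vertex of these sets has at least $\Delta$ and fewer than $2\Delta$ neighbors in $B_1$.}

Let $r=1+\lfloor\log|V(G)|\rfloor$, so $r\le L/100$. For $i\ge2$, fewer than $m$ vertices of $B_i$ have no neighbor in $B_1$, and so at least $w/2$ have one. Hence for some $a_i\in\{0,\dots,r-1\}$, at least $w/(2r)\ge c$ vertices of $B_i$ have at least $2^{a_i}$ and fewer than $2^{a_i+1}$ neighbors in $B_1$. Since $N-1\ge rM$, some $M$ of the numbers $a_i$ are equal. This proves (1).

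\medskip
Let $p=1/(4M\Delta)$. Independently for each vertex of $B_1$, give it the label $j$ with probability $p$, for each $j\in\{1,\dots,M\}$, and leave it unlabelled with the remaining probability $1-Mp$. Let $C_j'$ be the set of vertices of $C_j$ that have exactly one labelled neighbor, and for which that neighbor has label $j$. Put $\mu=c/(8M)$. Then $\mu=\frac5{64}Lw'\ge2w'\ge m$.

\step{(2) For each $j$, the probability that $|C_j'|\ge w'$ is at least $1/80$.}

A vertex of $C_j$ with $d$ neighbors in $B_1$ belongs to $C_j'$ with probability
\[
dp(1-Mp)^{d-1}\ge\Delta p(1-2\Delta Mp)=\frac1{8M}.
\]
Thus $\mathbb E|C_j'|\ge\mu$. Let $Z$ be the number of edges between $C_j$ and the vertices with label $j$. Then $|C_j'|\le Z$ and $\mathbb EZ\le2\Delta pc=4\mu$. Since $Z$ is a sum of independent random variables with values in $[0,m]$, its variance is at most $m\,\mathbb EZ\le4\mu^2$. Hence $\mathbb E|C_j'|^2\le\mathbb EZ^2\le20\mu^2$. By the Paley--Zygmund inequality, $|C_j'|\ge\mu/2\ge w'$ with probability at least $\mu^2/(4\cdot20\mu^2)=1/80$. This proves (2).

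\medskip
By (2), there is a labelling for which at least $M/80=N'$ of the sets $C_j'$ have size at least $w'$. These sets contain a rainbow copy of $F-v$. Suppose that $u$ is represented by a vertex of $C_j'$. That vertex has a neighbor $x\in B_1$ with label $j$. Every other vertex of the copy lies in a set $C_i'$ with $i\ne j$, and so it is not adjacent to $x$. Since $x$ precedes the whole copy, adding $x$ gives a rainbow copy of $F$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

Let $S$ have $k\ge1$ vertices, and let $F$ be a peelable backedge graph of $S$. Let $T$ be an $S$-free tournament on $n$ vertices. Any two vertices form a pure pair of order one, so by choosing $c$ small we may assume that $n$ is large. Order $V(T)$ arbitrarily, and let $G$ be the backedge graph.

A transitive subtournament on $q$ vertices contains a clique or stable set of $G$ of size at least $\sqrt q$, by the Erd\H{o}s--Szekeres theorem on monotone subsequences. By Theorem~\ref{nss}, it follows that $G$ satisfies the hypothesis of Lemma~\ref{rodl} with an exponent depending only on $S$. Let $d$ be given by that lemma, and put
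\[
L=100(1+\lceil\log n\rceil),\qquad Q=L^{3k^2},\qquad\varepsilon=1/(2Q).
\]
There is a set $W$ with $|W|\ge\varepsilon^dn$ such that $G[W]$ or its complement has maximum degree at most $\varepsilon|W|$. Reversing the order of $V(T)$ replaces $G$ by its complement, so we may assume that this holds for $G[W]$. Since $n$ is large, $|W|\ge Q$. Let $m=\lfloor|W|/Q\rfloor$; then $m\ge\varepsilon|W|$, so $G[W]$ has maximum degree at most $m$.

Since $k+k(k+3)/2\le3k^2$, the graph $G[W]$ has a blockade of length $L^k$ and width $L^{k(k+3)/2}m$. It has no copy of $F$, because $T$ is $S$-free. By Lemma~\ref{leaf}, it has two anticomplete sets of size $m$. By Lemma~\ref{split}, it therefore has anticomplete sets $A<B$ of size at least $m/2$. All edges of $T$ between them are directed from $A$ to $B$, and
\[
\frac m2\ge\frac{\varepsilon^{d+1}n}{2}=\Omega\left(\frac{n}{(\log n)^{3k^2(d+1)}}\right).
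\]
This proves Theorem~\ref{upper}. \qed

\section{A lemma on layered graphs}

Let $G$ be an ordered graph, and let $h\ge1$. Suppose that each vertex of $G$ is assigned a word of length $h$ whose letters are positive integers, and that the words are lexicographically nondecreasing along the order of $G$. Let $\lambda(u,v)\in\{0,\dots,h\}$ be the length of the longest common prefix of the words of $u$ and $v$. Then
\begin{equation}\label{min}
\lambda(u,w)=\min\{\lambda(u,v),\lambda(v,w)\}\qquad\text{whenever }u<v<w.
\end{equation}
We say that $G$, with these words, is {\em $h$-layered} if the following hold.
\begin{enumerate}
\item[(a)] If $u<v<w$, both $uv$ and $vw$ are edges, and $\lambda(u,v)=\lambda(v,w)$, then $uw$ is an edge.
\item[(b)] No vertex is adjacent to both ends of an induced path with four or five vertices.
\item[(c)] If $b\ne b'$ both lie between $a$ and $c$ in the order, and $abc$ and $ab'c$ are triangles, then $bb'$ is an edge.
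\end{enumerate}

We construct such graphs by closing a sparse expander under monotone paths. This idea comes from Fox's construction of comparability graphs without large pure pairs \cite{Fox}. Here we take the closure separately on each of $h$ nested scales, and we start from a graph of large girth. The nesting produces the large power of the logarithm. The girth gives (b) and (c), which will let us control every ordering of the excluded tournament.

\begin{lemma}\label{host}
Let $t\ge1$ and $h=2t+1$. For all sufficiently large $n$ there is an $h$-layered graph $G$ on $n$ vertices, with maximum degree at most $\sqrt n$, that has no anticomplete sets $A<B$ both of size at least $n/(2(\log n)^t)$.
\end{lemma}
\begin{proof}
Let $K=\lfloor\sqrt{\log n}\rfloor$ and $N=K^h$. Then $N=\Theta((\log n)^{t+1/2})$ and $K\log N=o(\log n)$.

\step{(1) There is a graph $J$ on $\{1,\dots,n\}$ with maximum degree at most $16N^2$, no cycle of length at most $15K$, and no two anticomplete sets of size at least $n/N$.}

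Take a random graph with edge probability $8N^2/n$. By the Chernoff bound, some vertex has degree more than $16N^2$ with probability at most $ne^{-8N^2/3}=o(1)$. There are two anticomplete sets of size at least $n/(2N)$ with probability at most $3^ne^{-2n}=o(1)$. The expected number of cycles of length at most $15K$ is at most $15K(8N^2)^{15K}=n^{o(1)}$. So we may choose a graph in which neither of the first two events occurs and there are at most $\sqrt n$ such cycles. Choose a vertex on each of these cycles, and delete all edges at the chosen vertices. Since $n/N-\sqrt n\ge n/(2N)$, the resulting graph is as required. This proves (1).

\medskip
Partition $\{1,\dots,n\}$ into $N$ intervals of size at most $\lceil n/N\rceil$. Assign to these intervals the words of $\{1,\dots,K\}^h$ in lexicographic order, and give each vertex the word of its interval. Call a path of $J$ with at least one edge {\em rising} if its vertices increase from one end to the other, and $\lambda(u,v)$ takes the same value $\lambda_0<h$ on all its edges $uv$. The letter in place $\lambda_0+1$ strictly increases along such a path. So the path has at most $K$ vertices, and its ends $u,v$ satisfy $\lambda(u,v)=\lambda_0$. Every subpath of a rising path that has an edge is rising.

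Define $G$ by joining two vertices if they are the ends of a rising path. Property (a) follows by concatenating two rising paths. The maximum degree of $G$ is at most $K(16N^2)^K\le\sqrt n$.

\step{(2) If $A<B$ are anticomplete in $G$, then one of them has size less than $n/(2(\log n)^t)$.}

At most one interval meets both $A$ and $B$; delete its vertices from both sets. Every edge of $J$ between different intervals is an edge of $G$, so the remaining sets are anticomplete in $J$. By (1), $\min\{|A|,|B|\}<n/N+\lceil n/N\rceil$, which is less than $n/(2(\log n)^t)$ for large $n$. This proves (2).

\medskip
To check (b) and (c), let $U$ be a set of at most six vertices. Choose a rising path for each edge of $G[U]$, and let $\Phi$ be the union of $U$ and these paths. It has fewer than $15K$ edges, so by (1) it is a forest. Consequently two vertices of $U$ are adjacent in $G$ if and only if they are joined by a rising path of $\Phi$. Each edge of $\Phi$ is a rising path, and a longer path of $\Phi$ is rising if and only if all its two-edge subpaths are.

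\step{(3) $G$ satisfies (c).}

Take $U=\{a,b,b',c\}$, where $a<c$. The paths of $\Phi$ from $a$ to $b$ and from $b$ to $c$ are increasing, so their union is the path of $\Phi$ from $a$ to $c$. This path is rising, because $a$ is adjacent to $c$. For the same reason it contains $b'$. Its subpath between $b$ and $b'$ is rising, and so $bb'$ is an edge. This proves (3).

\step{(4) $G$ satisfies (b).}

Suppose that $v_0v_1\cdots v_s$ is an induced path of $G$ with $s\in\{3,4\}$, and that $e$ is adjacent to $v_0$ and $v_s$. Take $U=\{v_0,\dots,v_s,e\}$; then $\Phi$ is a tree. The path of $\Phi$ from $v_0$ to $v_s$ is not rising, so it has an interior vertex $o$ at which its two edges do not form a rising path.

Call the components of $\Phi-o$ {\em branches}. Each branch contains exactly one neighbor $y$ of $o$ in $\Phi$. The {\em type} of the branch consists of the number $\lambda(o,y)$ and the sign of $y-o$. Two types are {\em opposite} if they have the same number and different signs. Call a vertex {\em linked} if its path to $o$ in $\Phi$ is rising. Two vertices of $U$ in different branches are adjacent in $G$ if and only if both are linked and their branches have opposite types.

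Let $A$ and $D$ be the branches containing $v_0$ and $v_s$. They are distinct, and their types are not opposite. Hence $e\notin A\cup D$, and it follows that $v_0$ and $v_s$ are linked. In particular no $v_i$ equals $o$, since no $v_i$ is adjacent to both $v_0$ and $v_s$.

If $v_i\in A$ and $v_{i+1}\notin A$, then $v_{i+1}$ is linked and its branch has type opposite to that of $A$. So $v_{i+1}$ is adjacent to $v_0$, and $i=0$. Thus $v_0$ is the only vertex of the induced path in $A$. Similarly, $v_s$ is the only one in $D$.

Let $B$ be the branch containing $v_1$; its type is opposite to that of $A$. Choose $i>1$ minimum with $v_i\notin B$. Then $v_{i-1}$ is linked and lies in $B$, so it is adjacent to $v_0$, and hence $i=2$. The branch $C$ containing $v_2$ therefore has the same type as $A$. Since $s\ge3$, we have $C\ne D$, and so we may choose $j>2$ minimum with $v_j\notin C$. Then $v_j$ is linked, and its branch has type opposite to that of $C$, and hence to that of $A$. So $v_j$ is adjacent to $v_0$, a contradiction. This proves (4), and completes the proof of the lemma.
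\end{proof}

\section{Proof of Theorem \ref{lower}}

For a linearly ordered set $I$, let $F(I)$ be the graph with three vertices $x_\tau,y_\tau,z_\tau$ and two edges $x_\tau y_\tau$, $y_\tau z_\tau$ for each triple $\tau=(\tau_1,\tau_2,\tau_3)$ of elements of $I$ with $\tau_1<\tau_2<\tau_3$. We call $x$, $y$ or $z$ the {\em class} of a vertex, and we define its {\em position} by
\[
\pos(x_\tau)=\tau_1,\qquad\pos(y_\tau)=\tau_2,\qquad\pos(z_\tau)=\tau_3.
\]
Let $F_R$ be $F(\{1,\dots,R\})$, ordered by position with ties broken arbitrarily. Let $S_R$ be the tournament with backedge graph $F_R$. Each vertex of $F_R$ has at most one later neighbor, so $S_R$ is peelable.

Let $h=2t+1$. We will show that for some $R$, every tournament with an $h$-layered backedge graph is $S_R$-free. This implies the theorem, as follows. Let $T$ have as its backedge graph the graph $G$ of Lemma~\ref{host}, and suppose that $T$ has a pure pair of order $n/(\log n)^t$. By Lemma~\ref{split} it has a pure pair $(A,B)$ of order $n/(2(\log n)^t)$ with $A<B$ or $B<A$. In the first case $A$ and $B$ are anticomplete in $G$. In the second, every vertex of $A$ is adjacent in $G$ to every vertex of $B$. Both contradict Lemma~\ref{host} when $n$ is large.

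Suppose then that for every $R$, some tournament with an $h$-layered backedge graph $G_R$ contains $S_R$. Identify the vertices of $S_R$ with their images. The order of $G_R$ may be quite different from that of $F_R$, and our main task is to show that on a suitable subset the two agree.

For two vertices of $S_R$, record which comes first in $G_R$, and the value of $\lambda$. Color each six-element subset of $\{1,\dots,R\}$ by the records of all pairs of vertices whose triples lie in it, after renaming its elements $1,\dots,6$ in order. The number of colors depends only on $h$. Apply Ramsey's theorem, and discard the three largest elements of the resulting set. We obtain a set $I_R$, whose size tends to infinity with $R$, such that the record of two vertices with triples $\tau,\sigma$ in $I_R$ depends only on their classes and on the order relations among the entries of $\tau$ and $\sigma$. There are finitely many possible rules of this kind, so one rule occurs for infinitely many $R$.

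Use this rule to define a relation $\prec$ and a function $\lambda$ on the pairs of vertices of $F(\mathbb Q)$. Both are invariant under increasing bijections of $\mathbb Q$. Every finite set of vertices appears, with the same order and the same values of $\lambda$, in some $G_R$. Hence $\prec$ is a linear order and \eqref{min} holds.

Call two vertices $u,v$ with $\pos(u)<\pos(v)$ {\em inverted} if $v\prec u$. From now on, call them {\em adjacent} if they are inverted or form an edge of $F(\mathbb Q)$, but not both. This is exactly the condition for the corresponding vertices to be adjacent in $G_R$. Therefore (a), (b) and (c) hold for vertices with distinct positions. Whenever we choose several vertices below, we choose them with distinct positions, and with no edges of $F(\mathbb Q)$ between them other than those specified.

\begin{claim}\label{oneclass}
Within each class, either no pair with distinct positions is inverted, or every such pair is.
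\end{claim}
\begin{proof}
Identify the vertices of the class with their triples. We first show that $\prec$ has a leading coordinate. This is a standard fact about canonical orders (see \cite{FG}), and we include the argument.

Consider the rational triples in the box $\Omega=(0,1)\times(1,2)\times(2,3)$. By invariance, whether a step from $\tau$ to $\sigma$ inside $\Omega$ goes up or down in $\prec$ depends only on the signs of the entries of $\sigma-\tau$. Orient each axis so that a positive step along that axis goes up. By transitivity, every nonzero step with nonnegative entries then goes up. A small step in the direction $(1,1,1)$ is the sum of steps in the directions $(3,-1,-1)$, $(-1,3,-1)$ and $(-1,-1,3)$, so one of these three goes up. Let $a$ be the coordinate in which it is positive. Any step that is positive in coordinate $a$ is the sum of a step with this sign pattern and a step with nonnegative entries, and so it goes up.

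Thus, in the original orientation, there is a sign $\eta$ such that $\tau\prec\sigma$ whenever $\tau,\sigma\in\Omega$ and $\eta(\sigma_a-\tau_a)>0$. By invariance this extends to all pairs of triples with $\max\{\tau_i,\sigma_i\}<\min\{\tau_{i+1},\sigma_{i+1}\}$ for $i=1,2$. By dividing the segment from $\tau$ to $\sigma$ into short equal steps, it extends to all pairs of triples.

If coordinate $a$ gives the position, the claim follows. Otherwise the position and coordinate $a$ can be chosen independently in $\Omega$. So there are five vertices of the class which, listed by increasing position, have ranks $5,2,4,1,3$ under $\prec$. The last four induce a path, and the first is adjacent to all of them. This contradicts (b).
\end{proof}

\begin{claim}\label{twoclasses}
Let $u,v$ have classes $p,q$ respectively, with $\pos(u)<\pos(v)$. Whether $u,v$ are inverted depends only on $(p,q)$.
\end{claim}
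\begin{proof}
Suppose that $u\prec v$, and let $u',v'$ be another such pair. By Claim~\ref{oneclass}, we may choose rationals $\alpha<\beta$, close to $\pos(u')$ and $\pos(v')$ respectively, such that $u'$ precedes every vertex of class $p$ and position $\alpha$, and $v'$ follows every vertex of class $q$ and position $\beta$. An increasing bijection of $\mathbb Q$ moves $u,v$ to vertices $u'',v''$ with positions $\alpha,\beta$. Then $u'\prec u''\prec v''\prec v'$.
\end{proof}

Write $\iota(p,q)=1$ if the pairs in Claim~\ref{twoclasses} are inverted, and $\iota(p,q)=0$ otherwise. Vertices of class $p$ with distinct positions form a clique if $\iota(p,p)=1$, and a stable set otherwise.

\begin{claim}\label{noinversion}
No pair of vertices is inverted.
\end{claim}
\begin{proof}
Let $(p,q)$ be $(x,y)$ or $(y,z)$. For all rationals $\alpha<\beta$, there is an edge of $F(\mathbb Q)$ joining a vertex of class $p$ and position $\alpha$ to a vertex of class $q$ and position $\beta$. We show that $\iota(p,q)=\iota(q,p)=0$.

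Suppose first that $\iota(p,q)=\iota(q,p)=1$. By transitivity, $\iota(p,p)=1$. Take an edge $bb'$ of $F(\mathbb Q)$ between the two classes. Take vertices $a,c$ of class $p$, where $a$ has a larger position than both $b,b'$, and $c$ has a smaller position than both. All six pairs are inverted. So $b$ and $b'$ lie between $a$ and $c$ under $\prec$, and they form the only nonadjacent pair. This contradicts (c).

Suppose next that $\iota(p,q)\ne\iota(q,p)$. Take two edges of $F(\mathbb Q)$ between the two classes, such that both ends of class $p$ have smaller positions than both ends of class $q$. The four pairs between the classes are all inverted or all not inverted. So we may name the ends $p_1,p_2,q_1,q_2$ in such a way that $p_i$ is adjacent to $q_j$ if and only if $i=j$.

Now take two more vertices of class $p$, one with a smaller position than these four vertices and one with a larger position. Since $\iota(p,q)\ne\iota(q,p)$, one of them, say $p^+$, is adjacent to both $q_1$ and $q_2$. The other, say $p^-$, is adjacent to neither. In the same way we find a vertex $q^+$ of class $q$ adjacent to both $p_1$ and $p_2$. In each of the four possible cases, the following table gives a contradiction to (b).
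\[
\begin{array}{c|c|c|c}
\iota(p,p)&\iota(q,q)&\text{induced path}&\text{common neighbor of its ends}\\ \hline
0&0&q_1\,p_1\,q^+\,p_2\,q_2&p^+\\
1&0&q_1\,p_1\,p_2\,q_2&p^+\\
0&1&p_1\,q_1\,q_2\,p_2&q^+\\
1&1&p^-\,p_1\,q_1\,q_2&p_2
\end{array}
\]

Thus $\iota(x,y)=\iota(y,x)=\iota(y,z)=\iota(z,y)=0$. The remaining values of $\iota$ are zero by transitivity, on inserting a vertex of a suitable class at an intermediate position.
\end{proof}

\begin{claim}\label{constant}
The function $\lambda$ is constant on pairs of vertices with distinct positions.
\end{claim}
\begin{proof}
Let $\pos(u)<\pos(v)$ and $\pos(u')<\pos(v')$. By applying an increasing bijection of $\mathbb Q$ to $u$ and $v$, which does not change $\lambda(u,v)$, we may assume that
\[
\pos(u')<\pos(u)<\pos(v)<\pos(v').
\]
By Claim~\ref{noinversion}, $u'\prec u\prec v\prec v'$, and so $\lambda(u',v')\le\lambda(u,v)$ by \eqref{min}. The reverse inequality follows by symmetry.
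\end{proof}

Now take any triple $\tau$. By Claim~\ref{noinversion} we have $x_\tau\prec y_\tau\prec z_\tau$, the vertex $y_\tau$ is adjacent to $x_\tau$ and to $z_\tau$, and $x_\tau$ is not adjacent to $z_\tau$. By Claim~\ref{constant}, $\lambda(x_\tau,y_\tau)=\lambda(y_\tau,z_\tau)$. This contradicts (a), and proves Theorem~\ref{lower}. \qed

\medskip
We finish with the two consequences mentioned in the introduction. Fix $t$, and let $R\ge4$ be as above.

First, the graph $G$ of Lemma~\ref{host} has no copy of the ordered forest $F_R$, since its tournament is $S_R$-free. It has no copy of the complement of $F_R$ either, because in that complement the vertices $x_{(1,2,3)}$, $x_{(2,3,4)}$, $y_{(2,3,4)}$, $z_{(1,2,4)}$ violate (c). By Lemmas~\ref{split} and~\ref{host}, $G$ has no two disjoint sets of size at least $n/(\log n)^t$ that are complete or anticomplete to each other. So the bound $n^{1-o(1)}$ of \cite{PP6} cannot be replaced by $n/(\log n)^t$ for any $t$ independent of the forest.

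Second, let $S$ be the tournament whose backedge graph is a $k$-vertex path in a uniformly random order. The path contains $\Omega(k)$ pairwise anticomplete induced copies of the unordered graph underlying $F_R$. Each of them is ordered as $F_R$ with probability at least $1/|V(F_R)|!$, and these events are independent. Hence, with probability tending to one as $k\to\infty$, the tournament $S$ contains $S_R$. In that case, for all large $n$, some $S$-free tournament on $n$ vertices has no pure pair of order $n/(\log n)^t$.

\end{document}
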